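\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\renewcommand{\S}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\InTree}{\mathop{\mathrm{T_{in}}}}

\title{The degree of noninvertibility of stack sorting and the density of fertility numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of preimages of a permutation under the stack sorting operator $\mathbf{S}$. The mean square $d_n$ of this number over permutations of size $n$ is the degree of noninvertibility of $\mathbf{S}$. Defant and Propp conjectured that its growth rate lies between $1.68$ and $1.73$. We disprove this by showing that the growth rate lies strictly between $1.9$ and $2$; the best previous bounds were $1.62924$ and $4$. We also show that $d_n<2^n$ for every $n$, and that $d_n$ can be computed in polynomial time.
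The proof starts from the invariance of preimages under the relabelings that preserve in-order trees. This leads to a differential equation, a deformation of which we solve exactly. As a further application, we show that almost every integer, and almost every prime, is the number of preimages of some permutation.
\end{abstract}

\section{Introduction}

Sorting with a stack was introduced by Knuth~\cite{Knuth}. Since the thesis of West~\cite{West} it has commonly been viewed as an operator $\S$ on permutations, which fixes the empty permutation $\varepsilon$ and satisfies $\S(\alpha n \beta) = \S(\alpha)\S(\beta)n$. Here and below, a word of distinct real numbers is treated as a permutation, and $n$ in such a factorization stands for its largest letter.

The operator $\S$ is very far from injective. West called $f(\pi) = |\S^{-1}(\pi)|$ the \emph{fertility} of $\pi$. Most permutations have fertility $0$, while that of $12\ldots n$ is the $n$-th Catalan number. Bousquet-M\'elou~\cite{BM} described the preimages of any given permutation, and Defant~\cite{DefantPostorder} expressed their number as a sum over valid hook configurations. Less is known about how fertility is distributed over the set $\mathfrak{S}_n$ of all permutations of $\{1,\ldots,n\}$. Its mean is $1$, so the first quantity of interest is its second moment
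\[
d_n = \frac{1}{n!} \sum_{\pi \in \mathfrak{S}_n} f(\pi)^2 .
\]
This is also the average number of permutations having the same image as a random permutation. Defant and Propp~\cite{DP} call it the \emph{degree of noninvertibility} of $\S$. They showed that the corresponding quantity for bubble sort grows polynomially. For stack sorting, they proved that
\[
\lambda = \lim_{n \to \infty} d_n^{1/n}
\]
exists and lies in $[1.12462, 4]$, and they proposed the following.

\begin{conjecture}[\cite{DP}]\label{CONJ:DP}
We have $1.68 < \lambda < 1.73$.
\end{conjecture}

Using cumulants, Defant~\cite{DefantTroupes} later raised the lower bound to $1.62924$. We know of no improvement on the upper bound $4$. The main aim of this article is to prove that
\[
1.9 < \lambda < 2,
\]
so that Conjecture~\ref{CONJ:DP} is false.

Our starting point is an idea of Albert and Bouvel~\cite{AB}. They saw that preimages under $\S$ may be transported by a relabeling of the values, provided that it keeps the order of any two entries with no larger entry between them. They used one such relabeling, from $231$-avoiding to $132$-avoiding permutations, to compare sorting operators. We use all of them at once: the entries on the two sides of the maximum may be interleaved arbitrarily without any effect on the preimages. Section~\ref{SEC:relabel} extends this principle from trees to forests, and Section~\ref{SEC:recursion} turns it into a recursion.

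In Section~\ref{SEC:main}, we deduce a differential equation for a series that refines $\sum d_n x^n$. We cannot solve this equation, and we do not obtain a closed form for $\lambda$. However, it acquires an explicit solution once the ascending runs of the permutations are suitably weighted, and both of our bounds come from that solution.

Section~\ref{SEC:numbers} concerns the \emph{fertility numbers}, that is, the values taken by $f$. Defant~\cite{DefantFertility} proved that their lower density is at least $0.7617$, and asked about their density. We show that it is $1$, with an error term strong enough to apply to the primes.

\section{Preimages under $\S$ and relabelings}\label{SEC:relabel}

\subsection{Trees, forests and their readings}

In a binary tree, every child is either a left or a right child. A binary tree with distinct labels is \emph{decreasing} if each child is smaller than its parent. Its \emph{in-order reading} lists, recursively, the left subtree, the root and the right subtree. Its \emph{post-order reading} lists the left subtree, the right subtree and the root.

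Every permutation $\pi$ is the in-order reading of exactly one decreasing binary tree $\InTree(\pi)$, and the post-order reading of this tree is $\S(\pi)$; see~\cite{BM}. This gives:

\begin{observation}\label{OBS:trees}
The fertility of $\pi$ is the number of decreasing binary trees whose post-order reading is $\pi$.
\end{observation}

Such a tree is determined by its \emph{shape}, meaning the underlying unlabeled tree. Hence $f(\pi) \leq 4^n$ for $\pi \in \mathfrak{S}_n$.

\begin{definition}
A \emph{forest} is a finite sequence of nonempty decreasing binary trees with disjoint sets of labels. It is a \emph{forest of $\pi$} if the post-order readings of its trees, concatenated in order, give $\pi$. We write $F_\pi(u)$ for the polynomial in which the coefficient of $u^a$ is the number of forests of $\pi$ with $a$ trees.
\end{definition}

Thus $F_\varepsilon = 1$. If $\pi$ is nonempty, then $F_\pi$ has no constant term and $[u]F_\pi = f(\pi)$.

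\subsection{Relabeling forests}

The next statement is the form in which we borrow the idea of~\cite{AB}, where the same argument is applied to canonical trees. For a single tree, see also~\cite{BM} and~\cite{DefantToggles}.

\begin{proposition}\label{PROP:relabel}
Suppose that $\InTree(\pi)$ and $\InTree(\pi')$ have the same shape. Then the relabeling $\pi(i) \mapsto \pi'(i)$ is a bijection from the forests of $\pi$ to those of $\pi'$. In particular, $F_\pi = F_{\pi'}$.
\end{proposition}

\begin{proof}
Let $\pi(i)$ be a child of $\pi(j)$ in a forest of $\pi$. Then $i<j$, and the entries between these two are descendants of $\pi(j)$. So $\pi(j)$ is the largest of $\pi(i), \ldots, \pi(j)$. Equivalently, the $i$-th vertex of $\InTree(\pi)$ in in-order is a descendant of the $j$-th. This is a property of the shape, so $\pi'(i) < \pi'(j)$ and the relabeled trees are decreasing. Exchanging $\pi$ and $\pi'$ gives the inverse map.
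\end{proof}

\section{A recursion on in-order trees}\label{SEC:recursion}

By Proposition~\ref{PROP:relabel}, the polynomial $F_{\alpha n \beta}$ does not depend on how the values of $\alpha$ compare with those of $\beta$. The advantage of forests over trees is that it depends only on $F_\alpha$ and $F_\beta$. Let $\B$ be the linear operator on polynomials in $u$ given by
\[
\B(1) = u, \qquad \B(u) = 2u+u^2, \qquad \B(u^a) = u^{a-1}(1+u)^2 \quad (a \geq 2).
\]
Setting $\kappa(u) = (1+u)^2/u$, we have
\begin{equation}\label{EQ:B}
\B(F) = \kappa(u) F - [u]F \qquad \text{whenever } F(0)=0 .
\end{equation}

\begin{proposition}\label{PROP:recursion}
For every nonempty permutation $\alpha n \beta$, we have $F_{\alpha n \beta} = \B(F_\alpha) \, F_\beta$.
\end{proposition}

\begin{proof}
The maximum $n$ is a root, so it ends the reading of its tree. A forest of $\alpha n \beta$ is therefore a forest of $\alpha n$ followed by a forest of $\beta$. Deleting $n$ from a forest of $\alpha n$ leaves a forest of $\alpha$. Conversely, take a forest of $\alpha$ with $a$ trees. The vertex $n$ may be added with no child, which gives $a+1$ trees. If $a \geq 1$, it may take the last tree as its left or its right subtree, which gives $a$ trees in two ways. If $a \geq 2$, it may take the last two trees as its subtrees, which gives $a-1$ trees.
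\end{proof}

This recursion is a relative of Defant's decomposition lemma~\cite{Defant3}, in which the auxiliary parameter is the length of the tail of the permutation rather than a number of trees.

\begin{example}\label{EX:small}
We have $F_1 = u$, $F_{12} = 2u+u^2$ and $F_{21} = u^2$. In size $3$,
\begin{gather*}
F_{123} = 5u+4u^2+u^3, \qquad F_{213} = u+2u^2+u^3, \\
F_{132} = F_{231} = F_{312} = 2u^2+u^3, \qquad F_{321} = u^3 .
\end{gather*}
Hence $d_3 = (5^2+1^2)/6$.
\end{example}

\section{Disproof of Conjecture~\ref{CONJ:DP}}\label{SEC:main}

\subsection{Preparation}

For a permutation $t$, let $E(t)$ be the set of its entries that begin an ascending run: the first entry, and those immediately preceded by a larger one. Let $\rho$ be a function that is analytic at $0$ and has nonnegative Taylor coefficients. We define
\[
H_\rho = \sum_{n \geq 0} \int_{(0,x)^n} F_t(u) F_t(v) \prod_{s \in E(t)} \rho(s) \; dt ,
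\]
where the term for $n=0$ is $1$. Grouping the words $t$ according to the relative order of their letters gives
\begin{equation}\label{EQ:weights}
H_\rho = \sum_{n \geq 0} \sum_{\pi \in \mathfrak{S}_n} F_\pi(u) F_\pi(v) \, w_\pi(x),
\qquad
w_\pi(x) = \int_{0<t_1<\cdots<t_n<x} \; \prod_{i \in E(\pi)} \rho(t_i) \; dt .
\end{equation}
Each $w_\pi$ is a power series with nonnegative coefficients, divisible by $x^n$. So $H_\rho$ is a formal power series in $x$ whose coefficients are polynomials in $u$ and $v$. When $\rho=1$ we have $w_\pi = x^n/n!$, and the coefficient of $uv$ in $H_1$ is $\sum_{n\geq1} d_n x^n$.

For a series $G$ divisible by $uv$, we write $G_{ab} = [u^av^b]G$ and
\[
N(G) = \kappa(v) \, [u]G + \kappa(u) \, [v]G - G_{11}.
\]
Let $\B_u$ and $\B_v$ denote $\B$ acting on the variables $u$ and $v$. Applying~\eqref{EQ:B} twice gives $\B_u\B_v G = \kappa(u)\kappa(v) G - N(G)$. We set
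\begin{align}
\Phi_\rho(G) &= \rho \, uv \,(1-G) + \B_u\B_v G + N(G)\,G \label{EQ:Phi1}\\
&= \kappa(u)\kappa(v)\, G + \big(\rho\, uv - N(G)\big)(1-G). \label{EQ:Phi2}
\end{align}

\begin{proposition}\label{PROP:equation}
The series $I = 1 - 1/H_\rho$ is the unique power series in $x$, with coefficients in $uv\,\mathbb{R}[u,v]$, that vanishes at $x=0$ and satisfies
\[
\partial_x I = \Phi_\rho(I).
\]
Moreover, $I_{11} = \sum_{\pi \neq \varepsilon} f(\pi)^2 w_\pi(x)$.
\end{proposition}

\begin{proof}
Write $H = H_\rho$. Factor a nonempty word as $t = \alpha s \beta$, where $s$ is its maximum. For given $s$, the words $\alpha$ and $\beta$ range independently over the words with letters in $(0,s)$. The set $E(t)$ is $E(\alpha) \cup E(\beta)$, together with $s$ when $\alpha$ is empty. By Proposition~\ref{PROP:recursion} the integrand is a function of $\alpha$ and $s$ times a function of $\beta$. We obtain
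\[
\partial_x H = \big( \rho\, uv + \B_u\B_v(H-1) \big) H .
\]
Both $H-1$ and $I$ are divisible by $uv$. Their difference $I^2+I^3+\cdots$ is divisible by $u^2v^2$. This proves the formula for $I_{11}$, and shows that $N(H-1) = N(I)$. Since $(H-1)/H = I$, we get
\[
\partial_x I = \frac{\partial_x H}{H^2} = \frac{\rho\, uv + \kappa(u)\kappa(v)(H-1) - N(I)}{H} = \Phi_\rho(I).
\]
The equation determines the coefficient of $x^{n+1}$ in $I$ from the earlier ones, whence uniqueness.
\end{proof}

Take $\rho=1$. Then $n!\,[x^n]I$ is an integer polynomial of degree at most $n$ in each variable, with coefficients of $O(n \log n)$ digits. So the equation gives:

\begin{corollary}\label{COR:algorithm}
The number $d_n$ can be computed in time polynomial in $n$.
\end{corollary}

The case $\rho=1$ also has a positivity property, which we need for the lower bound.

\begin{observation}\label{OBS:positive}
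Every coefficient of $N(G)$ and of $\Phi_1(G)$ is a polynomial, with nonnegative coefficients, in finitely many of the $G_{ab}$. In particular,
\begin{align*}
\Phi_1(G)_{11} &= 1 + 4G_{11} + 2G_{12} + 2G_{21} + G_{22} + G_{11}^2, \\
\Phi_1(G)_{12} &= 2G_{11} + 4G_{12} + G_{21} + 2G_{13} + 2G_{22} + G_{23} + 2G_{11}^2 + 2G_{11}G_{12}.
\end{align*}
\end{observation}

\begin{proof}
In $N(G)$, the term $-G_{11}$ cancels the constant term of $\kappa(v)[u]G$. In~\eqref{EQ:Phi1}, the term $-uvG$ cancels a part of $\B_u\B_v G$, because $\B(u^a)$ contains the monomial $u^{a+1}$. No other negative terms occur. The two formulas are read off from~\eqref{EQ:Phi1}.
\end{proof}

\subsection{An exact solution, and the upper bound}

The rest of the argument is built on the following series, which depends on a parameter $m$:
\[
\Gamma(m) = \frac{m(1+m)\,uv}{(1-mu)(1-mv)}, \qquad \text{so that} \qquad \Gamma_{ab}(m) = (1+m)\,m^{a+b-1}.
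\]

\begin{proposition}\label{PROP:identity}
We have $\Phi_{1+m}(\Gamma) = (1+m)^3 \, \partial_m \Gamma$.
\end{proposition}

\begin{proof}
Put $W = u+v+uv$. Then
\[
1-\Gamma = \frac{1-mW}{(1-mu)(1-mv)}, \qquad
N(\Gamma) = m(1+m)\left( \frac{(1+u)^2}{1-mu} + \frac{(1+v)^2}{1-mv} - 1 \right).
\]
The logarithmic derivative of the first formula gives
\[
\frac{\partial_m \Gamma}{1-\Gamma} = \frac{W}{1-mW} - \frac{u}{1-mu} - \frac{v}{1-mv}.
\]
Since $uv\,\kappa(u)\kappa(v) = (1+W)^2$, formula~\eqref{EQ:Phi2} gives
\[
\frac{\Phi_{1+m}(\Gamma)}{(1+m)(1-\Gamma)} = \frac{m(1+W)^2}{1-mW} - \frac{m(1+u)^2}{1-mu} - \frac{m(1+v)^2}{1-mv} + uv + m .
\]
Subtract $(1+m)^2$ times the former expression from the latter, and use
\[
m(1+s)^2 - (1+m)^2 s = (m-s)(1-ms)
\]
for $s=W$, $s=u$ and $s=v$. What remains is
\[
(m-W) - (m-u) - (m-v) + uv + m = 0. \qedhere
\]
\end{proof}

\begin{theorem}\label{THM:exact}
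For the weight $\rho(x) = (1-2x)^{-1/2}$, we have
\[
\sum_{\pi \neq \varepsilon} f(\pi)^2 \, w_\pi(x) = \frac{1}{1-2x} - \frac{1}{\sqrt{1-2x}} .
\]
\end{theorem}

\begin{proof}
Let $m(x) = \rho(x)-1$. Then $m(0)=0$ and $m' = (1+m)^3$. By Proposition~\ref{PROP:identity}, the series $\Gamma(m(x))$ satisfies the conditions of Proposition~\ref{PROP:equation}, so it is equal to $I$. Its coefficient of $uv$ is $m(1+m) = \rho^2-\rho$.
\end{proof}

This weight has constant term $1$ and nonnegative coefficients. So $w_\pi(x) - x^n/n!$ has nonnegative coefficients for $\pi \in \mathfrak{S}_n$, and we deduce:

\begin{corollary}\label{COR:upper}
For every $n \geq 1$, we have $d_n \leq 2^n - 2^{-n}\binom{2n}{n}$.
\end{corollary}

\begin{example}
The two sides of this inequality, multiplied by $n!$, begin as follows.
\[
\begin{array}{c|cccccc}
n & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
n!\,d_n & 1 & 4 & 26 & 224 & 2356 & 29064 \\
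\text{bound} & 1 & 5 & 33 & 279 & 2895 & 35685
\end{array}
\]
\end{example}

In the long run, the loss is exponential.

\begin{proposition}\label{PROP:strict}
We have $\lambda \leq 2e^{-1/2500} < 2$.
\end{proposition}

\begin{proof}
Write $d_n = d_n^- + d_n^+$, where $d_n^-$ is the contribution of the permutations with at most $n/25$ ascending runs. A permutation is determined by the index of the run containing each value, so there are at most $(n/25)^n$ of these. As $f(\pi) \leq 4^n$ and $n! \geq (n/e)^n$, we get $d_n^- \leq (16e/25)^n < 1.74^n$.

Now let $\pi \in \mathfrak{S}_n$ have $k > n/25$ ascending runs, let $0<x<1/2$, and take $\rho$ as in Theorem~\ref{THM:exact}. Note that $\rho(t) \geq e^t$ for $0 \leq t<1/2$. The simplex in~\eqref{EQ:weights} has volume $x^n/n!$, and the mean of $t_i$ over it is $ix/(n+1)$. The elements of $E(\pi)$ sum to at least $k(k+1)/2$. Jensen's inequality therefore gives
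\[
w_\pi(x) \geq \frac{x^n}{n!} \exp\left( \frac{x\,k(k+1)}{2(n+1)} \right) \geq \frac{x^n}{n!}\, e^{xn/1250}.
\]
All coefficients in Theorem~\ref{THM:exact} are nonnegative, so the sum there converges at $x$. Hence $d_n^+ x^n e^{xn/1250}$ is bounded as $n$ grows. Letting $x$ tend to $1/2$ completes the proof.
\end{proof}

\subsection{The lower bound}

From now on $\rho=1$ and $I = 1-1/H_1$, so that $I_{11} = \sum_{n \geq 1} d_n x^n$. By Proposition~\ref{PROP:equation}, Observation~\ref{OBS:positive} and induction, all coefficients of $I$ are nonnegative. For real $x \geq 0$ we may therefore regard $I_{ab}(x)$ as an element of $[0,\infty]$, and monotone convergence gives
\begin{equation}\label{EQ:integral}
I(x) = \int_0^x \Phi_1(I(s)) \, ds .
\end{equation}
Integrals, minima and inequalities of series in $u$ and $v$ are understood coefficient by coefficient.

We shall bound $I$ from below by moving along the curve $\Gamma(m)$ a little more slowly than in Theorem~\ref{THM:exact}. The comparison principle required is of a standard kind, but we prove it because the system is infinite.

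\begin{proposition}\label{PROP:comparison}
Let $L(x) = \sum_{a,b \geq 1} L_{ab}(x) u^a v^b$, where the $L_{ab}$ are nonnegative and continuously differentiable on $[0,x_1]$. Suppose that $L(0)=0$, that $\partial_x L \leq \Phi_1(L)$, and that for some $r>0$ the sum $\sum L_{ab}(x) r^{a+b}$ is bounded on $[0,x_1]$. Then $L \leq I$ on $[0,x_1]$.
\end{proposition}

\begin{proof}
Let $J = \min(L,I)$ and $D = L-J$. By Observation~\ref{OBS:positive} and~\eqref{EQ:integral}, we have $I(x) \geq \int_0^x \Phi_1(J)$. We also have $L(x) \leq \int_0^x \Phi_1(L)$ and $\Phi_1(L) \geq \Phi_1(J)$. It follows that
\[
D(x) \leq \int_0^x \big( \Phi_1(L) - \Phi_1(J) \big) \leq \int_0^x \big( \B_u\B_v D + N(D)\,L + N(L)\,D \big).
\]
Write $\|G\|$ for the value at $u=v=r$ of a series $G$ with nonnegative coefficients. When $G$ is divisible by $uv$, we have
\[
\|\B_u\B_v G\| \leq \kappa(r)^2 \|G\| \qquad \text{and} \qquad \|N(G)\| \leq 2\kappa(r)\|G\|/r .
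\]
Since $\|L\|$ is bounded, so is $\|D\|$, and there is a constant $C$ such that $\|D(x)\| \leq C \int_0^x \|D(s)\|\,ds$ on $[0,x_1]$. Gr\"onwall's lemma gives $D=0$.
\end{proof}

For $m \geq 0$, define
\[
h(m) = (1+m)^3 - \frac{m}{(1+m)^2}, \qquad g(m) = \frac{m^3}{4(1+m)^2},
\]
and $\Lambda(m) = \Gamma(m) + g(m)\,(uv^2+u^2v)$.

\begin{proposition}\label{PROP:subsolution}
For all $m \geq 0$, we have $h(m)\, \partial_m \Lambda \leq \Phi_1(\Lambda)$.
\end{proposition}

\begin{proof}
By~\eqref{EQ:Phi1} and Proposition~\ref{PROP:identity},
\begin{equation}\label{EQ:defect}
\Phi_1(\Gamma) = (1+m)^3 \, \partial_m \Gamma - m\,uv + m\,uv\,\Gamma .
\end{equation}
We compare the coefficients of $u^av^b$ in three cases.

\smallskip
\emph{Case $1$: $a+b \geq 4$.} Here $\Lambda_{ab} = \Gamma_{ab}$, which increases with $m$. By~\eqref{EQ:defect} and Observation~\ref{OBS:positive},
\[
h \, \partial_m \Lambda_{ab} \leq (1+m)^3 \, \partial_m \Gamma_{ab} \leq \Phi_1(\Gamma)_{ab} \leq \Phi_1(\Lambda)_{ab}.
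\]

\emph{Case $2$: $a=b=1$.} We have $\partial_m \Lambda_{11} = 1+2m$, and
\[
\Phi_1(\Lambda)_{11} = \Phi_1(\Gamma)_{11} + 4g = (1+m)^3(1+2m) - m + \frac{m^3}{(1+m)^2} = (1+2m)\,h .
\]

\emph{Case $3$: $a+b=3$.} By symmetry we may take $(a,b)=(1,2)$. We have $\partial_m \Gamma_{12} = m(2+3m)$ and $(1+m)^3 g' = m^2(3+m)/4$. Therefore
\begin{align*}
h\, \partial_m \Lambda_{12} &\leq (1+m)^3 m(2+3m) - \frac{m^2(2+3m)}{(1+m)^2} + \frac{m^2(3+m)}{4}, \\
\Phi_1(\Lambda)_{12} &= (1+m)^3 m(2+3m) + (5+2m+2m^2)\,g ,
\end{align*}
the second line coming from~\eqref{EQ:defect} and Observation~\ref{OBS:positive}. The second right-hand side exceeds the first by
\[
\frac{m^2}{4(1+m)^2} \, \big( 5 + m(m^2-3m+10) \big) \geq 0 . \qedhere
\]
\end{proof}

\begin{corollary}\label{COR:lower}
We have $\lambda \geq 154/81 > 1.9$.
\end{corollary}

\begin{proof}
Let $m(x)$ solve $m' = h(m)$ with $m(0)=0$. Since $h \geq 1$, this function is increasing, and it tends to infinity as $x$ tends to $T = \int_0^\infty dm/h(m)$. We substitute $z = 1/(1+m)$ and use $z^4(1-z) \leq 4^4/5^5 < 1/12$ to get
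\[
T = \int_0^1 \frac{z \, dz}{1-z^4(1-z)} \leq \frac12 + \frac{12}{11}\int_0^1 z^5(1-z)\,dz = \frac12 + \frac{2}{77} = \frac{81}{154}.
\]
Fix $x_1<T$ and put $L(x) = \Lambda(m(x))$. By Proposition~\ref{PROP:subsolution}, the hypotheses of Proposition~\ref{PROP:comparison} hold, with any $r>0$ such that $r\,m(x_1)<1$. Hence
\[
\sum_{n \geq 1} d_n x_1^n \geq m(x_1)\big(1+m(x_1)\big).
\]
The right-hand side is unbounded as $x_1$ tends to $T$. So the radius of convergence $1/\lambda$ of the series is at most $T$.
\end{proof}

\subsection{The main result}

Corollaries~\ref{COR:algorithm}, \ref{COR:upper} and~\ref{COR:lower} and Proposition~\ref{PROP:strict} combine into:

\begin{theorem}\label{THM:main}
The degree of noninvertibility $d_n$ of the stack sorting operator satisfies
\[
1.9 < \lim_{n \to \infty} d_n^{1/n} < 2 .
\]
In particular, Conjecture~\ref{CONJ:DP} is false. Moreover, $d_n \leq 2^n - 2^{-n}\binom{2n}{n}$ for every $n \geq 1$, and $d_n$ can be computed in time polynomial in $n$.
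\end{theorem}

\section{Fertility numbers derived from the recursion}\label{SEC:numbers}

A nonnegative integer that is not a fertility number is called an \emph{infertility number}. Defant~\cite{DefantFertility} proved that every infertility number is congruent to $3$ modulo $4$, and that the least fertility number in this class is $27$. He conjectured that the next one is $95$, and that there are infinitely many infertility numbers. We disprove the first of these conjectures, and show that infertility numbers are sparse.

Let $\mathcal{P}$ be the set of the polynomials $F_\pi$ for nonempty $\pi$. It contains $u$, and it is closed under $\B$ by Proposition~\ref{PROP:recursion}. It is also closed under products. Indeed, if all entries of $\sigma$ exceed all entries of $\tau$, then no edge of a forest of $\sigma\tau$ joins $\sigma$ to $\tau$, so $F_{\sigma\tau} = F_\sigma F_\tau$.

\begin{observation}\label{OBS:progression}
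Suppose that $u^j G \in \mathcal{P}$, where $j \geq 1$ and $G = Y + Xu + \cdots$. Then $(1+u)^{2c} G - Y \in \mathcal{P}$ for every $c \geq j$. In particular, $X+2cY$ is a fertility number.
\end{observation}

\begin{proof}
We have $u^c G \in \mathcal{P}$. By~\eqref{EQ:B}, applying $\B$ to it $c-1$ times gives $u(1+u)^{2c-2}G$, and one more application gives $(1+u)^{2c}G - Y$. The coefficient of $u$ in this polynomial is $X+2cY$.
\end{proof}

Applying this to $F_1$, $F_{12}$ and $F_{123}$ (the last with $c=2$) shows that $\mathcal{P}$ contains polynomials
\begin{equation}\label{EQ:three}
u\big(2r + r(2r-1)u + \cdots\big), \quad
u\Big(q + \tfrac{(q-1)^2}{4}\,u + \cdots\Big), \quad
u(24+47u+\cdots),
\end{equation}
for every $r \geq 1$ and every $q \geq 5$ congruent to $1$ modulo $4$.

\begin{proposition}\label{PROP:families}
An integer $n \equiv 3 \pmod 4$ is a fertility number in each of the following cases.
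\begin{enumerate}
\item It has a divisor $r \equiv 3 \pmod 4$ with $n \geq r(2r+3)$.
\item There are $q, \ell \geq 5$, both congruent to $1$ modulo $4$, such that $3$, $q$ and $\ell$ are pairwise coprime, $n \geq 203\,q^2\ell^2$, and
\[
n \equiv -q\ell \pmod{48}, \qquad n \equiv 6\ell \pmod q, \qquad n \equiv 6q \pmod \ell .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $n = r(2r-1+4c)$ for some $c \geq 1$, and we apply Observation~\ref{OBS:progression} to the first polynomial in~\eqref{EQ:three}.

In the second case, multiply the last polynomial in~\eqref{EQ:three} by the middle ones for $q$ and for $\ell$. The product is $u^3(Y+Xu+\cdots)$, where
\[
Y = 24q\ell, \qquad X = 47q\ell + 6(q-1)^2\ell + 6(\ell-1)^2 q .
\]
The number $X$ satisfies the same three congruences as $n$, so $n = X+2cY$ for an integer $c$. Since $X+6Y \leq 203\,q^2\ell^2$, we have $c \geq 3$, and Observation~\ref{OBS:progression} applies.
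\end{proof}

\begin{example}
With $r=3$ we find the fertility numbers $27, 39, 51, \ldots$, so $95$ is not the second one in its class. Explicitly, $F_{421356} = (1+u)^6-1$ and $f(742135689) = 39$.
\end{example}

We now sieve with the progressions of Proposition~\ref{PROP:families}, much as Vaughan~\cite{Vaughan} did for the Erd\H{o}s--Straus equation. Two classical facts are needed. The first is Mertens' theorem for arithmetic progressions: the sum of $1/\ell$ over the primes $\ell \leq z$ in a fixed invertible class modulo $k$ is $(\log\log z)/\varphi(k) + O(1)$. The second is Brun's upper bound~\cite[Chapter 2]{HR}. Suppose that for each prime $\ell \leq Z^{1/5}$ we forbid $\omega(\ell) < \ell$ classes modulo $\ell$, where $\omega(\ell) \leq K$. Then the number of positive integers up to $Z$ lying in no forbidden class is $O_K\big(Z \prod_\ell (1-\omega(\ell)/\ell)\big)$.

\begin{theorem}\label{THM:density}
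For every $A>0$, the number of infertility numbers up to $Z$ is $O\big(Z/(\log Z)^A\big)$. In particular, the fertility numbers have density $1$ among the integers, and also among the primes.
\end{theorem}

\begin{proof}
Consider the numbers $q=7r$, where $r>7$ is a prime congruent to $3$ modulo $4$. They are congruent to $1$ modulo $4$, and the sum of $1/\varphi(48q)$ over them diverges. Choose a finite set $\mathcal{Q}$ of them over which this sum is at least $A$, and let $M = 48\prod_{q \in \mathcal{Q}} q$.

Every odd prime factor of $M$ is congruent to $3$ modulo $4$. By the first part of Proposition~\ref{PROP:families}, all large infertility numbers are therefore coprime to $M$. So it is enough to count the infertility numbers $n \in (\sqrt{Z}, Z]$ in one invertible class $a$ modulo $M$, with $a \equiv 3 \pmod 4$.

For $q \in \mathcal{Q}$, the conditions $a \equiv -q\ell \pmod{48}$ and $a \equiv 6\ell \pmod q$ place $\ell$ in a single invertible class $C_q$ modulo $48q$, and they imply $\ell \equiv 1 \pmod 4$. Let $Z$ be large, and let $\ell \in C_q$ be a prime with $M < \ell \leq Z^{1/5}$. Then $203\,q^2\ell^2 \leq \sqrt{Z}$, so the second part of Proposition~\ref{PROP:families} shows that $n \not\equiv 6q \pmod \ell$.

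Since $\ell > M$, different values of $q$ forbid different classes modulo $\ell$. Thus $\omega(\ell) = |\{q \in \mathcal{Q} : \ell \in C_q\}|$ classes are forbidden, and
\[
\sum_{M<\ell \leq Z^{1/5}} \frac{\omega(\ell)}{\ell} \geq A \log\log Z - O(1).
\]
Brun's bound gives the estimate. Taking $A=2$ gives the statements about density.
\end{proof}

Theorem~\ref{THM:density} does not decide whether there are infinitely many infertility numbers, and that conjecture of Defant remains open.

\end{document}
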